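\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ngen}[1]{\langle\!\langle #1\rangle\!\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{problem}{Problem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{diagthm}{Diagram Theorem}
\newtheorem*{splitlem}{Splitting Lemma}
\newtheorem*{orderlem}{Order Lemma}
\newtheorem*{stackthm}{Stacking Theorem}
\newtheorem*{lenthm}{Length Theorem}
\newtheorem*{cor}{Corollary}

\title{The second homotopy group beyond amenable shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Attach a 1--cell and a 2--cell to a complex with torsion-free fundamental group. Forester and Rourke computed the resulting $\pi_2$ when the attaching word has an amenable $t$--shape. We compute it for every attaching word that is a proper power, and for every $t$--shape of exponent sum zero outside an explicit family. We also prove the Freiheitssatz and relative hyperbolicity for one-relator products of torsion-free groups whose relator is a proper power, squares included.

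\medskip\noindent
{\bf AMS Classification} 57M20; 20E06, 20F05, 20F67\\
{\bf Keywords} Diagram, second homotopy group, torsion-free group, one-relator product, Freiheitssatz, Levin conjecture
\end{abstract}

\section*{Introduction}

Let $K$ be a connected CW complex with fundamental group $G$, and let $L=K\cup e^1\cup e^2$. The 1--cell gives a new generator $t$, and the 2--cell is attached along a cyclically reduced word $w\in G*\gen t$, which we assume involves $t$.

\begin{problem}
Compute $\pi_2(L)$ when $G$ is torsion-free.
\end{problem}

Erasing the coefficients of $w$ leaves an unreduced cyclic word in $t^{\pm1}$, its \emph{$t$--shape}. Forester and Rourke \cite{FoR} proved that $\pi_2(L)$ is induced from $\pi_2(K)$ if this shape is amenable in the sense of Fenn and Rourke \cite{FeR}. They also showed that this conclusion fails for proper powers, and that Klyachko's method \cite{Kl}, on which their proof rests, would need substantial changes to reach such words.

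We solve the problem for two further classes of words. Call a shape of exponent sum zero \emph{composite} if it has the form
$$VY^{n_1}V^{-1}\cdot VY^{n_2}V^{-1}\cdots VY^{n_r}V^{-1},$$
with no cancellation performed. Here $V$ and $Y$ are possibly empty words in $t^{\pm1}$, the exponent sum of $Y$ is zero, the $n_i$ are non-zero integers and $r\ge2$. We require $r\ge3$ if $V$ is empty.

\begin{mainthm}
Write $w=u^k$, where $u$ is not a proper power, and put $\pi=\pi_1(L)$. Suppose that
\begin{itemize}
\item[\rm(1)] $G$ is torsion-free, and
\item[\rm(2)] one of the following holds:
\begin{itemize}
\item[\rm(a)] $k\ge2$;
\item[\rm(b)] the $t$--shape of $w$ has exponent sum zero and is not composite;
\item[\rm(c)] the $t$--shape of $w$ is amenable.
\end{itemize}
\end{itemize}
Then $G\to\pi$ is injective, $u$ has order $k$ in $\pi$, and as $\Z\pi$--modules
$$\pi_2(L)\ \cong\ \bigl(\Z\pi\otimes_{\Z G}\pi_2(K)\bigr)\ \oplus\ \Z\pi(u-1).$$
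\end{mainthm}

Case (c) is the theorem of \cite{FoR,FeR}, and we do not reprove it. When $k=1$ the second summand vanishes, so case (b) gives the conclusion of \cite{FoR} for new shapes. An amenable shape of exponent sum zero travels from its lowest level to its highest only once, whereas the shapes in (b) may do so any number of times. In case (a) there is no condition on the shape, and the second summand measures exactly the failure observed in \cite{FoR}.

Stronger assumptions on $G$ allow all words to be treated. This was done for locally indicable groups by Howie \cite{Ho84}, and for left-orderable groups by Chen and Lodha \cite{CL} and Gonz\'alez, Mittal and Wood \cite{GMW}. For general torsion-free groups, short equations of exponent sum zero are solved in \cite{EH}, and \cite{BEW} surveys what is known about asphericity. Injectivity for non-zero exponent sum has recently been announced for all groups \cite{OAI}, but injectivity alone does not determine $\pi_2$.

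Powers $u^k$ were treated by Howie \cite{Ho89} for $k\ge4$, and by Duncan and Howie \cite{DH92} for $k=3$ in the absence of letters of order two. So the new part of (a) is $k=2$. Squares of words of exponent sum $\pm1$ are studied in \cite{Le,KL,Chen}. Howie conjectured that the Freiheitssatz holds for all proper powers \cite[Problem 6.2]{Ho87}, and we prove this for torsion-free factors.

The key point is a lower bound on the complexity of a diagram which holds for all words over all torsion-free groups. It gives half of what is known in the orderable case \cite{DH91,CL}. We take the diagram apart in stages, always cutting where it is most weakly connected, and use a dimension count to bound the number of faces destroyed. The combination of generic linear algebra with the integrality of an Euler characteristic was suggested by Friedman's proof of the Hanna Neumann conjecture \cite{Fr}; see \cite{ST} for related work on free groups. Our measure of connectivity is the strength of a graph \cite{Cu}. For case (b) we finish the argument with the stackings of \cite{LW,CL}.

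One expects condition (2) to be unnecessary. That statement contains Levin's conjecture \cite{Lev}, and we have not proved it.

Section 1 introduces diagrams and states the Diagram Theorem, which is proved in section 2. The Main Theorem is deduced in section 3. Section 4 gives examples and explains where the method stops. Section 5 treats the normal closure of a proper power and relative hyperbolicity.

\section{Diagrams}

It is convenient to work with a graph of groups. Let $\Gamma$ be a finite connected graph with oriented edges and \emph{no loops}, with a torsion-free group $G_v$ at each vertex $v$. Placing a $K(G_v,1)$ at each vertex gives an aspherical complex $X$. Put $F=\pi_1(X)$. To obtain $F=G*\gen t$, subdivide the loop $t$ and put the trivial group at the new vertex.

Consider a cyclic word
$$u=e_1g_1e_2g_2\cdots e_mg_m,$$
where $e_1\cdots e_m$ is a closed edge path and $g_i$ belongs to the group at the vertex between $e_i$ and $e_{i+1}$. We assume that $u$ is \emph{reduced}, meaning that $g_i\ne1$ whenever the path backtracks at $g_i$. We also assume that $u$ is \emph{primitive}, meaning that no non-trivial cyclic shift fixes the sequence of pairs $(e_i,g_i)$. Fix $k\ge1$ and put $w=u^k$. Up to conjugacy, every element of $F$ which is not conjugate into a vertex group has this form.

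The indices $i\in\Z/m$ are called \emph{positions}, and $i$ \emph{lies over} the edge traversed by $e_i$. A disc labelled $w$ has $km$ \emph{legs}, $k$ in each position, separated by $km$ \emph{corners}. Each leg has two \emph{sides}, corresponding to the tail and head of its edge. The corner following a leg in position $i$ runs from the side where $e_i$ ends to the side of the next leg where $e_{i+1}$ begins. It reads $g_i$ in this direction and $g_i^{-1}$ in the other.

A \emph{diagram} $D$ consists of $n\ge1$ such discs and a set of disjoint pairs of legs, called \emph{arcs}. The two legs of an arc must lie over the same edge. Unpaired legs are \emph{free}. The \emph{degree} of $D$ is $N=kn$, the number of legs in each position. We do not ask that $D$ be planar or connected.

Along each arc, join tail side to tail side and head side to head side. This links the corners into paths and circuits. A circuit which reads $1$ in its vertex group is a \emph{face}. Define
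$$\delta(D)=\#\{\text{arcs}\}-\#\{\text{faces}\}.$$

Suppose that a face runs along like sides of two arcs $\{a,b\}$ and $\{c,d\}$ over the same edge, and that its segment from $b$ to $c$ reads $1$. The \emph{bridge move} replaces these arcs by $\{b,c\}$ and $\{a,d\}$. A \emph{dipole} is an arc whose legs have the same position. A diagram is \emph{taut} if no sequence of bridge moves, including the empty one, leads to a diagram with a dipole.

\begin{lemma}\label{moves}
A bridge move does not increase $\delta$. Tautness is preserved by bridge moves and by deleting arcs.
\end{lemma}

\begin{proof}
The given face splits into two faces. The other sides of the two arcs lie over a different vertex of $\Gamma$. If they belong to two distinct faces, these merge into one face. Otherwise they meet at most one face. So at most one face is lost there.

If $D'$ is obtained from $D$ by deleting arcs, every face of $D'$ is a face of $D$. Hence any sequence of moves on $D'$ can also be made on $D$.
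\end{proof}

By a \emph{partition} we mean a partition $\cP$ of the positions in which each block lies over a single edge. It is \emph{discrete} if all blocks are singletons. The \emph{star graph} $S(\cP)$ has two vertices for each block, one for each side. It has an edge labelled $g_i$ for each position $i$, joining the sides at the two ends of the corner which follows that position. The labels of based loops in a component of $S(\cP)$ form a finitely generated subgroup of some $G_v$, the \emph{holonomy group} of the component. Put
$$\rho(\cP)=\#\{\text{blocks}\}-\#\{\text{components of $S(\cP)$ with trivial holonomy}\}.$$

These data form a new graph of groups $\Gamma(\cP)$. Its edges are the blocks, and its vertices are the components of $S(\cP)$, carrying their holonomy groups. The path $e_1\cdots e_m$ lifts to a closed path which covers $\Gamma(\cP)$.

Choose a rooted maximal tree in each component of $S(\cP)$, and let $\gamma_z$ be the label of the tree path from the root to $z$. If the edge labelled $g_i$ runs from $z$ to $z'$, put $g_i'=\gamma_zg_i\gamma_{z'}^{-1}$. The $g_i'$ generate the holonomy groups, and a closed path reads $1$ in the new labels if and only if it does in the old ones. The lifted path with the labels $g_i'$ is a word $u(\cP)$. It is reduced, because backtracking forces $z=z'$ and $g_i\neq1$. It is primitive, because it determines $u$ letter by letter.

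\begin{lemma}\label{rho}
If $\cP$ is discrete then $\rho(\cP)=0$. Otherwise $\rho(\cP)\ge1$.
\end{lemma}

\begin{proof}
For the discrete partition, $S(\cP)$ consists of $m$ disjoint edges. In general, call a vertex of $\Gamma(\cP)$ trivial if its group is trivial. Then
\begin{equation}\label{val}
2\rho(\cP)=\sum_{v\text{ trivial}}(\operatorname{val}v-2)+\sum_{v\text{ non-trivial}}\operatorname{val}v .
\end{equation}
Trivial vertices have valence at least 2, since $u(\cP)$ is reduced. So $\rho(\cP)\ge0$, with equality only if $\Gamma(\cP)$ is a circle of trivial vertices. In that case the primitive word $u(\cP)$ goes round once, and $\cP$ is discrete.
\end{proof}

We call $u$ \emph{tame} if, for every partition with $\rho(\cP)=1$, all the holonomy groups are left-orderable.

\begin{diagthm}
Let $D$ be a taut diagram of degree $N$. Let $e$ be an edge with $m_e\ge1$ positions and $f$ free legs over it.
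\begin{itemize}
\item[\rm(i)] We have $2(m_e-1)\,\delta(D)\ge m_eN-f$. In particular, if $f=0$ then $\delta(D)>N/2$.
\item[\rm(ii)] If $f=0$ and $u$ is tame then $\delta(D)\ge N$.
\end{itemize}
\end{diagthm}

\section{Proof of the Diagram Theorem}

We first show how to refine a partition by one step. We then deal with orderable holonomy, and finally combine the two.

We need a few facts about von Neumann dimension. Let a countable group $H$ act freely on a set $Z$ with finitely many orbits. For a random closed subspace $W\subset\ell^2(Z)$ with $H$--invariant law, put
$$\dim W=\sum_{z\in Z/H}\mathbb E\,\langle P_W1_z,1_z\rangle,$$
where $P_W$ is the orthogonal projection. This is monotone and additive over orthogonal sums, and $\dim\ell^2(Z)=|Z/H|$.

If $T\colon\ell^2(Z)\to\ell^2(Z')$ is a bounded random operator with invariant law, then $(\ker T)^\perp$ and $\overline{\operatorname{im}T}$ have the same dimension. Indeed, let $Q$ be the partial isometry in the polar decomposition of $T$. By invariance, both dimensions equal the sum of $\mathbb E\,|\langle Q1_z,1_{z'}\rangle|^2$ over $(Z\times Z')/H$. Deterministic subspaces and operators are included as a special case.

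A diagram is \emph{over} $\cP$ if the legs of each arc have their positions in one block. A \emph{$\cP$--move} is a bridge move on two arcs of the same block. Let $D$ be a diagram over a non-discrete partition $\cP$. A \emph{cut} of $D$ consists of
\begin{itemize}
\item a diagram $E$ obtained from $D$ by $\cP$--moves, and
\item a division of one block $B$ into $p\ge2$ non-empty parts.
\end{itemize}
An arc of $E$ is \emph{crossing} if it joins two different parts. If there are $x$ crossing arcs, the \emph{ratio} of the cut is $x/(p-1)$. A cut determines a finer partition $\cP'$, and deleting the crossing arcs from $E$ gives a diagram $D'$ over $\cP'$.

\begin{splitlem}
Choose a cut of $D$ whose ratio $j$ is least. Then every cut of $D'$ has ratio at least $j$, and
$$\delta(D)\ \ge\ \delta(D')-j\bigl(\rho(\cP')-\rho(\cP)\bigr).$$
\end{splitlem}

\begin{proof}
Consider a cut of $D'$ with $p'$ parts and $x'$ crossing arcs. Its $\cP'$--moves can be made on $E$, where they are $\cP$--moves and leave the $x$ crossing arcs alone. If it divides a block of $\cP$, then $x'\ge j(p'-1)$ by the choice of $j$. If it divides a part of $B$, the two divisions together give a cut of $D$. Then $x+x'\ge j(p+p'-2)$, and again $x'\ge j(p'-1)$. This proves the first statement.

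Call a face of $E$ \emph{broken} if it runs along a crossing arc. The unbroken faces are exactly the faces of $D'$. Fix one side of $B$, and let $b$ be the number of broken faces on that side. Let $S$ be the component of $S(\cP)$ containing the corresponding vertex, and let $S'$ be the result of splitting this vertex into $p$ vertices, one for each part. Let $c\in\{0,1\}$ and $c'$ be the numbers of components of $S$ and $S'$ with trivial holonomy. We claim that
\begin{equation}\label{claim}
b\le j\,(p-1+c-c').
\end{equation}

Since $\Gamma$ has no loops, the two sides of $B$ involve different components and different faces. Adding \eqref{claim} for the two sides therefore shows that there are at most $x+j(\rho(\cP')-\rho(\cP))$ broken faces. As $\delta(D)\ge\delta(E)$, this gives the lemma. It remains to prove \eqref{claim}, and we may assume that $x\ge1$.

\emph{Step 1: simplifying the faces.} Let $H$ be the holonomy group of $S$. Let $\widetilde S$ be the connected regular $H$--cover in which a loop lifts to a loop exactly when it reads $1$. Call the lifts of the vertex being split \emph{junctions}. They form a set $\cJ$ on which $H$ acts freely and transitively. Each broken face on our side lifts to closed paths in $\widetilde S$.

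Suppose that such a lift runs along two crossing arcs at the same junction. The segment between them reads $1$, so we can make a $\cP$--move on these arcs. Both new arcs are crossing, since otherwise the ratio would drop. So the new cut still has ratio $j$, and $b$ has increased by one. Since $b\le x$, the process stops. In proving \eqref{claim} we may therefore assume that each lifted face uses at most one crossing arc at each junction.

\emph{Step 2: independent vectors at a junction.} Any $q$ of the parts are joined among themselves by at most $j(q-1)$ crossing arcs. This is clear for $q=1$ and $q=p$. For other $q$, a violation would allow us to merge these parts and lower the ratio.

Form a multigraph with the parts as vertices and with $p-1$ parallel edges for each crossing arc. Any $q$ vertices span at most $x(q-1)$ edges. By the theorem of Nash-Williams \cite{NW}, this is precisely the condition for the edges to be partitioned into $x$ forests.

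Let $U\subset\R^p$ be the subspace of vectors with coordinate sum zero. For a crossing arc $\alpha$, let $z_\alpha\in U$ be the difference of the basis vectors of its two parts. Consider the vectors
\begin{equation}\label{vectors}
z_\alpha\otimes\lambda_{\alpha,i}\ \in\ U\otimes\R^x\qquad(\alpha\text{ crossing},\ 1\le i\le p-1).
\end{equation}
They are linearly independent if $\lambda_{\alpha,i}$ is the basis vector indexing the forest which contains the $i$th copy of $\alpha$. Hence they are linearly independent for almost every choice of the $\lambda_{\alpha,i}\in\R^x$.

\emph{Step 3: a space of cycles.} Split every junction into $p$ vertices to obtain an $H$--cover $\widetilde S'$ of $S'$, and let $\cC$ be its set of finite components. Because $H$ is torsion-free, these are exactly the components lying over components of $S'$ with trivial holonomy. Thus $H$ acts freely on $\cC$ with $c'$ orbits.

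An element of $\ell^2(\cJ)\otimes U$ assigns a number to each of the split vertices. Summing over each finite component defines a bounded equivariant map
$$\partial\colon\ell^2(\cJ)\otimes U\to\ell^2(\cC).$$
Take $\varphi\in\ker\partial^*$ and extend it by zero on the infinite components. It has the same value on the $p$ components at each junction. Since $\widetilde S$ is connected, $\varphi$ is constant. If $H$ is infinite this forces $\varphi=0$, while if $H$ is trivial all constants occur. So $\dim\ker\partial^*=c$, and
$$\dim\ker\partial=p-1+c-c'.$$

\emph{Step 4: the count.} Give each of the $b$ broken faces a direction and a base point, and let $\cF$ be the set of their lifts. This is a free $H$--set with $b$ orbits. For $\tau\in\cF$ define $y_\tau\in\ell^2(\cJ)\otimes U$ as follows. At a junction where $\tau$ crosses from one part to another, put $-1$ on the part it leaves and $+1$ on the part it enters. Put zero elsewhere. Then $\partial y_\tau=0$, since $\tau$ enters each component as often as it leaves it.

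Choose independent uniform random vectors $\lambda_{\tau,i}\in[0,1]^x$ for $\tau\in\cF$ and $1\le i\le p-1$. Define
$$T\colon\ell^2(\cF\times\{1,\dots,p-1\})\to(\ker\partial)\otimes\R^x,\qquad 1_{(\tau,i)}\mapsto y_\tau\otimes\lambda_{\tau,i}.$$
Each $\tau$ crosses at most $x$ junctions and each junction is crossed by at most $x$ lifts, so $T$ is bounded. Its law is invariant.

Fix a junction $J$. By Step 1, the non-zero vectors $y_\tau(J)$ are of the form $\pm z_\alpha$, and different lifts $\tau$ use different arcs $\alpha$. By the independence of \eqref{vectors}, almost surely every element of $\ker T$ vanishes at all pairs $(\tau,i)$ for which $\tau$ crosses $J$. There are countably many junctions, and every $\tau$ crosses one. So $T$ is almost surely injective. Comparing dimensions gives $(p-1)b\le x(p-1+c-c')$, which is \eqref{claim}.
\end{proof}

For the second lemma we quote a theorem of Chen and Lodha \cite[Theorem F]{CL}.

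\begin{stackthm}
Let $A_1$ and $A_2$ be countable left-orderable groups. Let $v\in A_1*A_2$ be cyclically reduced, of length at least $2$, and not a proper power. Then there are a right action of $A_1*A_2$ on $\R$ by increasing homeomorphisms, and a point fixed by $v$, such that the images of this point under the non-empty prefixes of $v$ are distinct.
\end{stackthm}

The count in the next proof is an adaptation of the one in \cite{DH91,LW,CL} to diagrams with free legs.

\begin{orderlem}
Suppose that all holonomy groups of $\cP$ are left-orderable. Let $D$ be a diagram of degree $N$ over $\cP$ with no dipole. Let $B$ be a block with at least two positions, containing $f_B$ free legs. Then $\delta(D)\ge N-f_B/2$.
\end{orderlem}

\begin{proof}
Let $A_1$ be the free product of the holonomy groups and a free group with one generator $a_z$ for each vertex $z$ of $S(\cP)$. A free product of left-orderable groups is left-orderable \cite{Vi}. Let $A_2=\gen s$ be infinite cyclic.

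In $u(\cP)$, replace the edge with tail side $z$ and head side $z'$ by $a_zs\,a_{z'}^{-1}$. The result is a cyclic word $v$ with a syllable $s^{\pm1}$ for each position, and a syllable $a_z^{-1}g_i'a_{z'}$ for each corner running from $z$ to $z'$. Since $u(\cP)$ is reduced and primitive, $v$ is cyclically reduced and is not a proper power.

The Stacking Theorem assigns distinct points of $\R$ to the $2m$ sides of the positions. The point at the head of a position is the image under $s$ of the point at its tail. So the tails and the heads define the same total order on the positions. For a side belonging to the vertex $z$, let $\psi$ be the image of its point under $a_z^{-1}$. Then crossing a corner changes $\psi$ by the action of its label $g_i'$. At each vertex $z$, the values of $\psi$ are in the same order as the positions.

Call a leg \emph{upper} if it is paired with a leg in a lower position. Every arc has exactly one upper leg. Suppose that the corners of a face read $h_1,\dots,h_q$ in the new labels, so that $h_1\cdots h_q=1$. Give the $i$th corner the height obtained by applying $(h_1\cdots h_{i-1})^{-1}$ to the value of $\psi$ at its start. The heights of two cyclically consecutive corners compare in the same way as the legs of the arc between them. So a highest corner of the face lies between two upper legs. It follows that
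$$\delta(D)\ge\#\{\text{upper legs}\}-\#\{\text{corners between two upper legs}\}.$$

Legs in the lowest position of $B$ are never upper. Hence the right-hand side is the number of maximal runs of consecutive upper legs around the discs. The paired legs in the highest position of $B$ are upper, and they lie in different runs. So $\delta(D)\ge N-f^+$, where $f^+$ counts the free legs in the highest position of $B$. Reversing the order gives $\delta(D)\ge N-f^-$ for the lowest position. Finally $f^++f^-\le f_B$.
\end{proof}

\begin{proof}[Proof of the Diagram Theorem]
Let $D_0=D$, and let $\cP_0$ be the partition of the positions by edges. Apply the Splitting Lemma repeatedly. This gives taut diagrams $D_i$ over partitions $\cP_i$, for $0\le i\le r$, with $\cP_r$ discrete. Let $j_i$ be the ratio used at the $i$th step, and put $j_0=0$ and $\rho_i=\rho(\cP_i)$. Then $j_0\le j_1\le\dots\le j_r$. Summation by parts gives, for each $s\le r$,
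\begin{equation}\label{sum}
\delta(D)\ \ge\ \delta(D_s)-j_s\rho_s+\sum_{i=1}^{s}(j_i-j_{i-1})\rho_{i-1}.
\end{equation}
Bridge moves preserve the number of arcs over each edge. So if $\cP_s$ has $q$ blocks over $e$, then
\begin{equation}\label{deleted}
\text{at most $j_s(q-1)$ arcs over $e$ are deleted in the first $s$ steps.}
\end{equation}

Being taut, $D_r$ has no arcs, so $\delta(D_r)=0$. By Lemma \ref{rho}, $\rho_r=0$ and $\rho_i\ge1$ for $i<r$. Thus \eqref{sum} gives $\delta(D)\ge j_r$. There are $(m_eN-f)/2$ arcs of $D$ over $e$, so \eqref{deleted} gives $m_eN-f\le2j_r(m_e-1)$. This proves (i). It also shows that $j_r>N/2$ when $f=0$.

For (ii), let $s<r$ be the least index such that $\rho_s=1$ or $j_{s+1}\ge N/2$. Then $j_s<N/2$, and $\rho_i\ge2$ for $i<s$. If $\rho_s\ge2$, then \eqref{sum}, applied with $r$ in place of $s$, gives $\delta(D)\ge2j_{s+1}\ge N$.

Suppose instead that $\rho_s=1$. Then \eqref{sum} gives
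$$\delta(D)\ge\delta(D_s)+j_s .$$
By \eqref{deleted}, some block $B$ of $\cP_s$ over $e$ contains at most $2j_s<N$ free legs of $D_s$. It is not a singleton, since all $N$ legs of a singleton block are free. As $u$ is tame, the Order Lemma gives $\delta(D_s)\ge N-j_s$. Hence $\delta(D)\ge N$.
\end{proof}

\section{Proof of the Main Theorem}

Let $M=X\cup_w e^2$ and $\pi=F/\ngen w$. Let $\widehat X$ be the preimage of $X$ in the universal cover $\widetilde M$. The boundary map $H_2(\widetilde M,\widehat X)\to H_1(\widehat X)$ is the surjection
$$\beta\colon\Z\pi\to\ngen w^{\rm ab},\qquad g\mapsto gwg^{-1}.$$
It depends only on $F$ and $w$, and its kernel contains $\Z\pi(u-1)$.

We use the standard passage from maps to diagrams, as in \cite{FeR,FoR}. By transversality, a map from a 2--disc to $M$ with boundary in $X$ can be arranged as follows. Finitely many small discs map onto $e^2$, each with boundary $w^{\pm1}$. The rest maps to $X$, and the preimage of the edge midpoints consists of arcs and circles. If there are any small discs, pairing the legs which are joined by arcs gives a diagram $D$. Its free legs are those joined to the boundary.

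A bridge move on $D$ is realised by a homotopy. A path in the region, running parallel to the segment which reads $1$, can be homotoped into the edge midpoint, and the two arcs are then reconnected along it.

A dipole joins two oppositely oriented discs. The boundary of a neighbourhood of these discs and the arc is null-homotopic in $X$, so the two discs can be removed without changing the boundary values. Their lifts to $\widetilde M$ differ by a power of $u$. So when the boundary is constant, the removal changes the class of the map in $H_2(\widetilde M,\widehat X)=\Z\pi$ by an element of $\Z\pi(u-1)$.

Now let $Z$ be a connected component of $D$ with $n$ discs. Call it \emph{empty} if none of its bounded complementary regions contains another disc. An innermost component is empty. The boundary of each bounded region of an empty component is null-homotopic in $X$, and so is a face. Euler's formula then gives
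\begin{equation}\label{euler}
\delta(Z)\le n-1 .
\end{equation}

\begin{prop}\label{general}
Suppose that $k\ge2$ or that $u$ is tame.
\begin{itemize}
\item[\rm(i)] If $e$ is an edge crossed by $u$, then the fundamental group of each component of $X-\operatorname{int}e$ injects into $\pi$. In particular the vertex groups inject.
\item[\rm(ii)] The kernel of $\beta$ is $\Z\pi(u-1)$, and $u$ has order $k$ in $\pi$.
\end{itemize}
\end{prop}

\begin{proof}
For (i), take a loop in $X-\operatorname{int}e$ which is null-homotopic in $M$, and choose a null-homotopy with as few discs as possible. If there are any discs, the diagram is taut and has no free legs over $e$. An innermost component $Z$ with $n$ discs is taut too. The Diagram Theorem gives $\delta(Z)>kn/2\ge n$ if $k\ge2$, and $\delta(Z)\ge n$ if $u$ is tame. Either contradicts \eqref{euler}. So the loop is null-homotopic in $X$, and hence in its own component of $X-\operatorname{int}e$.

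For (ii), an element of $\ker\beta$ comes from $H_2(\widetilde M)=\pi_2(M)$. It is therefore represented by a map of a disc with constant boundary. Among all such maps representing it modulo $\Z\pi(u-1)$, choose one with fewest discs. The same argument shows that there are none.

It follows that $\ngen w^{\rm ab}\cong\Z[\pi/\gen u]$ is free abelian, with $w$ as a basis element. If $u$ has order $d$, then $w$ is $k/d$ times the class of $u^d$. So $d=k$.
\end{proof}

If the vertex groups are left-orderable then every word is tame, and for two factors we recover the asphericity theorem of \cite{GMW}. Tameness can also be forced by the edge path alone.

\begin{lemma}\label{wild}
If $u$ is not tame, then its edge path has the cyclic form $\prod_{i=1}^rVY^{n_i}V^{-1}$, where $V$ is a path, $Y$ is a closed path and the $n_i$ are non-zero. Here $r\ge2$, and $r\ge3$ if $V$ is empty.
\end{lemma}

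\begin{proof}
There is a partition with $\rho(\cP)=1$ such that some vertex $v$ of $\Gamma(\cP)$ carries a group $H$ which is not left-orderable. Being torsion-free, $H$ is not cyclic. Let $r$ be the number of corners of $u(\cP)$ at $v$. The corresponding component of $S(\cP)$ has $r$ edges and $\operatorname{val}v$ vertices. So $H$ is generated by $r-\operatorname{val}v+1$ elements, and $r\ge\operatorname{val}v+1$.

By \eqref{val} there are three possibilities. In each of them, all vertices not mentioned are trivial and have valence 2.
\begin{itemize}
\item The vertex $v$ has valence 2, and $\Gamma(\cP)$ is a circle $Y$ through $v$. Take $V$ empty.
\item The vertex $v$ has valence 1, and $\Gamma(\cP)$ is a path $V$ from $v$ to another non-trivial vertex. Take $Y$ empty.
\item The vertex $v$ has valence 1, and $\Gamma(\cP)$ is a path $V$ from $v$ to a trivial vertex of valence 3, together with a circle $Y$ at that vertex.
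\end{itemize}
A reduced word cannot backtrack at a trivial vertex. So between consecutive visits to $v$, the word $u(\cP)$ follows $VY^{n_i}V^{-1}$ with $n_i\ne0$. Now project to $\Gamma$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Case (c) is \cite{FeR,FoR}. In the other cases we first show that
\begin{equation}\label{goal}
G\to\pi\text{ is injective},\qquad u\text{ has order }k,\qquad\ker\beta=\Z\pi(u-1),
\end{equation}
where $F=G*\gen t$. These statements involve only $G$ and $w$. In case (a) they follow from Proposition \ref{general}.

In case (b) we may assume that $k=1$, and we use Magnus's rewriting. The loop $w$ lifts to the infinite cyclic cover of $K(G,1)\vee S^1$. The lift spans a subcomplex $X$ whose graph $\Gamma$ is a segment with vertices $0,\dots,s$, where $s\ge1$, carrying copies $G_0,\dots,G_s$ of $G$. Closed paths in $\Gamma$ have exponent sum zero. So by Lemma \ref{wild} the lifted word is tame.

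Apply Proposition \ref{general} to $M=X\cup e^2$. The vertex groups inject, so $\widehat X$ has the homotopy type of a graph. Also the boundary map for $M$ is injective. Hence $\widetilde M$ is acyclic and $M$ is aspherical. Moreover, the subcomplexes $X_-$ and $X_+$ spanned by $0,\dots,s-1$ and by $1,\dots,s$ are $\pi_1$--injective in $M$.

Attach a cylinder $X_-\times[0,1]$ to $M$, joining $X_-$ to $X_+$ by the deck transformation. The result $M'$ is a graph of aspherical spaces with $\pi_1$--injective attaching maps. So $M'$ is aspherical and $G_0$ injects into $\pi_1(M')$. The union of $X$ and the cylinder is also aspherical. Its fundamental group is the HNN extension of $G_0*\dots*G_s$ which shifts $G_i$ to $G_{i+1}$, namely $G*\gen t$. Therefore $M'\simeq(K(G,1)\vee S^1)\cup_we^2$. This complex is thus aspherical, so $\ker\beta=0$, and \eqref{goal} follows.

The rest follows \cite[section 3]{FoR}. Let $\widehat K$ be the preimage of $K\cup e^1$ in the universal cover $\widetilde L$. Since $G$ injects, $\widehat K$ consists of copies of $\widetilde K$, indexed by $\pi/G$ and joined by 1--cells. So $H_2(\widehat K)\cong\Z\pi\otimes_{\Z G}\pi_2(K)$. The homology sequence of $(\widetilde L,\widehat K)$ now gives an exact sequence
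$$0\to\Z\pi\otimes_{\Z G}\pi_2(K)\to\pi_2(L)\to\Z\pi(u-1)\to0 .$$

To split it, let $P$ be a circle with a 2--cell attached by a map of degree $k$. Map $P$ to $L$ by sending the circle to $u$ and the 2--cell to $e^2$. This identifies $\pi_1(P)$ with $C=\gen u\le\pi$, and $\pi_2(P)$ with $\Z C(u-1)$. Since $\Z\pi$ is free over $\Z C$, the composite
$$\Z\pi\otimes_{\Z C}\pi_2(P)\to\pi_2(L)\to\Z\pi(u-1)$$
is an isomorphism.
\end{proof}

When $k=1$ the proof shows that the relative presentation $\gen{G,t\mid w}$ is aspherical. By a theorem of Serre, every finite subgroup of $\pi$ is then conjugate into $G$; see \cite[Theorem 2.4]{BEW}. So $\pi$ is torsion-free.

\section{Examples and limits of the method}

{\bf First Example.} Draw a shape of exponent sum zero as a closed walk on the integers. It has a \emph{peak} at each subword $tt^{-1}$ and a \emph{valley} at each subword $t^{-1}t$. In a composite shape, all copies of $Y$ begin and end at one level. A peak or valley at any other level recurs at that level in each of the $r\ge2$ factors $VY^{n_i}V^{-1}$.

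So condition (b) holds as soon as there are two different levels, each of which carries exactly one peak or exactly one valley. Nothing is required of the rest of the shape. For instance, it holds for
$$(t^3t^{-3})^p\;t^2t^{-2}\;tt^{-1}\qquad(p\ge2),$$
which has a single peak at level 1 and a single peak at level 2. Two Magnus derivatives reduce this shape to its root $(tt^{-1})^p$, so it is not amenable.

{\bf Second Example.} Let $\Gamma$ be a single edge, and let $w=u=ab$ with $a$ and $b$ non-trivial elements of the two vertex groups. Arrange $N$ discs in a ring, joining the second leg of each to the first leg of the next. There are $N$ arcs and two circuits, reading $a^N$ and $b^N$. The diagram is taut and $\delta=N$. So part (ii) of the Diagram Theorem is sharp. If we allow $a$ and $b$ to have order $N=3$, the diagram is still taut but $\delta=1$. So part (i) fails for groups with torsion.

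{\bf What is left open.} If part (ii) of the Diagram Theorem held without tameness, section 3 would prove the Main Theorem without condition (2). Our proof of (ii) uses the excess of $\rho_i$ over 1 in the early stages to compensate for the legs which those stages set free. In $G*\gen t$ itself $\rho_0=1$ typically holds from the start, and there is no excess. In case (b) it is supplied by Magnus's rewriting.

We therefore do not determine $\pi_2(L)$ for general torsion-free $G$ when $k=1$ and the shape is non-amenable and either composite or of non-zero exponent sum. This includes the shape $t(tt^{-1})t(tt^{-1})^2$ singled out in \cite{FoR}.

\section{Further results}

For proper powers, the free legs in the Diagram Theorem give quantitative information about $\ngen w$. We keep the notation of section 1.

\begin{lenthm}
Suppose that $k\ge2$, and let $e$ be an edge crossed $m_e\ge1$ times by $u$. Suppose that a loop in $X$ represents a non-trivial element of $\ngen w$, and let $n$ be the least number of conjugates of $w^{\pm1}$ needed to express it. Then the loop crosses $e$ at least
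$$km_e+(n-1)\bigl((k-2)m_e+2\bigr)$$
times.
\end{lenthm}

\begin{proof}
A null-homotopy with $n$ discs gives a taut diagram. Every component is empty. Otherwise some innermost component would be enclosed by another, and so would have no free legs, which is impossible as in Proposition \ref{general}.

Suppose that a component has $n'$ discs and $f'$ free legs over $e$. By \eqref{euler} and the Diagram Theorem,
$$f'\ \ge\ km_en'-2(m_e-1)(n'-1)\ =\ km_e+(n'-1)\bigl((k-2)m_e+2\bigr).$$
Add these inequalities over the components, using $km_e\ge(k-2)m_e+2$. Each free leg over $e$ is joined to its own crossing of $e$ by the loop.
\end{proof}

In particular, let $w\in G*\gen t$ be a proper power, with $G$ torsion-free. Then every non-trivial element of $\ngen w$ has at least as many occurrences of $t^{\pm1}$ as $w$ does, and equality can occur only for conjugates of $w^{\pm1}$.

\begin{cor}
Let $A$ and $B$ be torsion-free groups, let $u\in A*B$ be an element not conjugate into either factor, and let $k\ge2$. Then $A$ and $B$ embed in $(A*B)/\ngen{u^k}$, and this group is hyperbolic relative to $\{A,B\}$. Likewise, if $G$ is torsion-free and $u\in G*\gen t$ is not conjugate into $G$, then $\gen{G,t\mid u^k}$ is hyperbolic relative to $G$.
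\end{cor}

\begin{proof}
Replacing $u$ by its root, we may assume that it is not a proper power. The embeddings are given by Proposition \ref{general}. A word of length $\ell$ in the letters $A\cup B$, or $G\cup\{t^{\pm1}\}$, gives a loop which crosses $e$ at most $2\ell$ times. If it lies in $\ngen{u^k}$, the Length Theorem shows that it is a product of at most $\ell$ conjugates of $u^{\pm k}$. So the relative Dehn function is linear, which is Osin's definition of relative hyperbolicity \cite{Os}.
\end{proof}

Relative hyperbolicity for all $k\ge2$ was known for left-orderable factors \cite{GMW}, and over torsion-free $G$ when $u$ has exponent sum $\pm1$ \cite{Le,KL}.

\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}

\bibitem{BEW} {\bf W A Bogley, M Edjvet, G Williams}, \emph{Aspherical relative presentations all over again}, arXiv:1809.03460

\bibitem{Chen} {\bf L Chen}, \emph{The Kervaire conjecture and the minimal complexity of surfaces}, arXiv:2302.09811

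\bibitem{CL} {\bf L Chen, Y Lodha}, \emph{The Wiegold problem and free products of left-orderable groups}, arXiv:2510.26073

\bibitem{Cu} {\bf W H Cunningham}, \emph{Optimal attack and reinforcement of a network}, J. Assoc. Comput. Mach. 32 (1985) 549--561

\bibitem{DH91} {\bf A J Duncan, J Howie}, \emph{The genus problem for one-relator products of locally indicable groups}, Math. Z. 208 (1991) 225--237

\bibitem{DH92} {\bf A J Duncan, J Howie}, \emph{Weinbaum's conjecture on unique subwords of nonperiodic words}, Proc. Amer. Math. Soc. 115 (1992) 947--954

\bibitem{EH} {\bf M Edjvet, J Howie}, \emph{On singular equations over torsion-free groups}, Internat. J. Algebra Comput. 31 (2021)

\bibitem{FeR} {\bf R Fenn, C Rourke}, \emph{Klyachko's methods and the solution of equations over torsion-free groups}, Enseign. Math. 42 (1996) 49--74

\bibitem{FoR} {\bf M Forester, C Rourke}, \emph{Diagrams and the second homotopy group}, arXiv:math/0306088

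\bibitem{Fr} {\bf J Friedman}, \emph{Sheaves on graphs, their homological invariants, and a proof of the Hanna Neumann conjecture}, with an appendix by W Dicks, Mem. Amer. Math. Soc. 233 (2015)

\bibitem{GMW} {\bf A Gonz\'alez, T Mittal, A Wood}, \emph{One-relator products of left-orderable groups}, arXiv:2611.33084

\bibitem{Ho84} {\bf J Howie}, \emph{Cohomology of one-relator products of locally indicable groups}, J. London Math. Soc. 30 (1984) 419--430

\bibitem{Ho87} {\bf J Howie}, \emph{How to generalize one-relator group theory}, from: ``Combinatorial group theory and topology'', Ann. of Math. Stud. 111 (1987) 53--78

\bibitem{Ho89} {\bf J Howie}, \emph{The quotient of a free product of groups by a single high-powered relator I, II}, Proc. London Math. Soc. 59 (1989) 507--540 and 61 (1990) 33--62

\bibitem{Kl} {\bf A A Klyachko}, \emph{A funny property of sphere and equations over groups}, Comm. Algebra 21 (1993) 2555--2575

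\bibitem{KL} {\bf A A Klyachko, D E Lurye}, \emph{Relative hyperbolicity and similar properties of one-generator one-relator relative presentations with powered unimodular relator}, arXiv:1010.4220

\bibitem{Le} {\bf Le Thi Giang}, \emph{The relative hyperbolicity of one-relator relative presentations}, arXiv:0807.2487

\bibitem{Lev} {\bf F Levin}, \emph{Solutions of equations over groups}, Bull. Amer. Math. Soc. 68 (1962) 603--604

\bibitem{LW} {\bf L Louder, H Wilton}, \emph{Stackings and the $W$-cycles conjecture}, Canad. Math. Bull. 60 (2017) 604--612

\bibitem{NW} {\bf C St J A Nash-Williams}, \emph{Decomposition of finite graphs into forests}, J. London Math. Soc. 39 (1964) 12

\bibitem{OAI} {\bf OpenAI}, \emph{Nonsingular systems of equations over arbitrary groups}, preprint (October 2026), github.com/openai/math

\bibitem{Os} {\bf D V Osin}, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006)

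\bibitem{ST} {\bf Y Shomroni, N Ta Shma}, \emph{Probabilistic Hanna Neumann conjectures}, arXiv:2601.00053

\bibitem{Vi} {\bf A A Vinogradov}, \emph{On the free product of ordered groups}, Mat. Sbornik 25 (1949) 163--168

\end{thebibliography}
\end{document}
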